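# Exact basins of attraction and sharp rates for the forced Burgers equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirsch and Simon proved approach to equilibrium for the forced Burgers equation when the initial potential is bounded and the ground state is bounded above and below. For a larger class of forces, we determine exactly which data converge, both uniformly and locally uniformly. Under their hypothesis on the force, we prove a rate of convergence for unbounded potentials. It is optimal in dimension one and for periodic forces with any mean velocity, and its exponent is optimal in the plane. We also give a necessary and sufficient condition for an equilibrium to attract all bounded perturbations of its potential. The kernel estimate conjectured by Kirsch and Simon is shown to fail in every dimension $\nu\ge2$.

## 1. Introduction

### Setting

Let $V:\mathbb R^\nu\to\mathbb R$ be bounded and uniformly Hölder continuous. Put $H=-\frac12\Delta+V$, and add a constant to $V$ so that $\inf\operatorname{spec}H=0$. We study
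$$\partial_tu+\tfrac12\nabla|u|^2=\tfrac12\Delta u+\nabla V,\qquad u(\cdot,0)=\nabla\psi_0 .$$
Throughout, $\psi_0$ is continuous and $\psi_0(x)\ge -C(1+|x|)$ for some $C$. As in [KS], the solution is the Cole–Hopf solution
$$u=-\nabla\log\varphi,\qquad \varphi(\cdot,t)=e^{-tH}\varphi_0,\qquad \varphi_0=e^{-\psi_0}.$$
An *equilibrium* is a field $u_\Omega=-\nabla\log\Omega$, where $\Omega>0$ and $H\Omega=E\Omega$ for some constant $E$.

### Previous results

Kirsch and Simon [KS], extending work of Sinai [Si], assume

**(KS)** $H\Omega=0$ has a solution with $0<a\le\Omega\le b$.

This holds for periodic $V$. They prove that $\|u(t)-u_\Omega\|_\infty\to0$ when $\psi_0$ is bounded. To my knowledge this is still the most general theorem on uniform convergence for this equation. Let $K_t$ be the kernel of $e^{-tH}$ and $L_t(x,y)=K_t(x,y)/(\Omega(x)\Omega(y))$. In their Section 4 they conjecture that (KS) implies
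$$|\nabla_xL_t(x,y)|\le Ct^{-(\nu+1)/2}\qquad(t\ge1).\tag{1.1}$$

The closest other results I know are the following.

- Gaussian gradient bounds for heat kernels are equivalent to Lipschitz estimates for harmonic functions [CJKS]. For bounded $\psi_0$, this gives the rate $t^{-1/2}$ when $V$ is periodic, or when $\nu=1$ and (KS) holds.
- Dalibard [Dal] proves stability of periodic equilibria of scalar conservation laws under $L^1$ perturbations. For $\nu=1$ these are bounded perturbations of the potential.
- For periodic $V$ and Lipschitz data, Liu, Tran and Yu [LTY] obtain sharp homogenization rates for the potential $-\log\varphi$.
- For confining forces, local convergence is known for unbounded data [QR].
- If $H$ has a unique positive solution, then $K_t(\cdot,y)$, normalized, converges to it locally [ABJ, Cor. 2.7]; see also [P].

### New results

For $\eta:\mathbb R^\nu\to\mathbb R$ and $\varepsilon\ge0$, set
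$$\omega_\eta(\varepsilon)=\sup_{x,y}\big(|\eta(x)-\eta(y)|-\varepsilon|x-y|\big).$$
Let $\mathcal S$ be the space of *uniformly sublinear* functions, meaning those with $\omega_\eta(\varepsilon)<\infty$ for all $\varepsilon>0$. Put $m_R(x)=\int_{B_R(x)}e^{-\psi_0}$. The *hull* of $V$ is the set of locally uniform limits of its translates. We weaken (KS) to

**(L)** For each $W$ in the hull of $V$, the equation $(-\frac12\Delta+W)w=0$ has exactly one positive solution, up to constant multiples.

**Theorem 1 (exact basins).** Assume (L), and let $\Omega>0$ solve $H\Omega=0$.

(a) $\|u(t)-u_\Omega\|_\infty\to0$ if and only if $\log m_R\in\mathcal S$ for some $R>0$. In particular, every $\psi_0\in\mathcal S$ is attracted, and a Lipschitz $\psi_0$ is attracted only if it lies in $\mathcal S$.

(b) $u(t)\to u_\Omega$ locally uniformly if and only if
$$\int e^{-\psi_0(x)-\varepsilon|x|}\,dx<\infty\quad\text{for all }\varepsilon>0.\tag{1.2}$$

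Condition (L) holds whenever $H\Omega=0$ with $\Omega^2$ a Muckenhoupt $A_2$ weight, and hence under (KS). Indeed, any limit $\tilde\Omega$ of $\Omega(x_n+\cdot)/\Omega(x_n)$ again has $\tilde\Omega^2\in A_2$. The scale-invariant Harnack inequality of [FKS] then forces positive solutions of $\operatorname{div}(\tilde\Omega^2\nabla v)=0$ to be constant, and we apply this to $v=w/\tilde\Omega$.

Two examples satisfying (L) but not (KS) are $V=\Delta\Omega/(2\Omega)$ with

- $\Omega=(1+|x|^2)^{\kappa/2}$, where $0<|\kappa|<\nu/2$;
- $\log\Omega=\kappa\sum_{k\ge1}k^{-1}(1-\cos 2^{-k}x_1)$, where $\kappa\ne0$ is small. This lacunary series is unbounded but lies in BMO, so $\Omega^2\in A_2$. Here $V$ is limit periodic.

To state rates, define
$$\rho_\eta(t)=\inf_{0\le\varepsilon\le1}\Big[\varepsilon+\Big(\frac{1+\omega_\eta(\varepsilon)}t\Big)^{1/2}\Big].$$
This tends to $0$ for every $\eta\in\mathcal S$. Taking $\varepsilon=t^{-(1-\gamma)/(2-\gamma)}$ shows that, for $0\le\gamma<1$,
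$$|\eta(x)-\eta(y)|\le C(1+|x-y|)^\gamma\quad\Longrightarrow\quad\rho_\eta(t)=O\big(t^{-\frac{1-\gamma}{2-\gamma}}\big).\tag{1.3}$$

For periodic $V$ and $p\in\mathbb R^\nu$, the Krein–Rutman theorem gives a solution $\Omega_p$ of $H\Omega_p=E(p)\Omega_p$ with $e^{p\cdot x}\Omega_p$ positive and periodic. The equilibrium $u_{\Omega_p}$ is periodic with mean $p$.

**Theorem 2 (rates).** In each case below there are $C,\rho_0>0$, independent of the datum, with the following property. If $\eta=\psi_0+\log\Omega\in\mathcal S$ and $\rho_\eta(t)\le\rho_0$, then
$$\|u(t)-u_\Omega\|_\infty\le C\rho_\eta(t)^\beta .$$

(a) (KS) holds. Here $\beta=1$ if $\nu=1$, $\beta=\frac4\pi\arctan\frac ab$ if $\nu=2$, and $\beta=\beta(\nu,a/b)>0$ if $\nu\ge3$.

(b) $V$ is periodic, $\Omega=\Omega_p$ for any $p$, and $\beta=1$. In this case a datum is attracted uniformly to $u_{\Omega_p}$ if and only if $\log m_R+p\cdot x\in\mathcal S$ for some $R$.

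The next theorem makes no structural assumption on $V$.

**Theorem 3 (arbitrary bounded forces).**

(a) An equilibrium $u_\Omega$ uniformly attracts every datum with $\psi_0+\log\Omega$ bounded if and only if the following holds: for every locally uniform limit $\tilde\Omega$ of functions $\Omega(x_n+\cdot)/\Omega(x_n)$, all bounded solutions of $\operatorname{div}(\tilde\Omega^2\nabla v)=0$ on $\mathbb R^\nu$ are constant.

(b) If (1.2) holds, every sequence $t_n\to\infty$ has a subsequence along which $u(t_n)$ converges locally uniformly to an equilibrium with $E=0$. Hence $u(t)$ converges locally uniformly whenever $H\Omega=0$ has a unique positive solution up to multiples.

**Theorem 4 (sharpness).**

(a) In either case of Theorem 2, and for each $\gamma\in[0,1)$, there is an $\eta$ as in (1.3) with $\|u(t)-u_\Omega\|_\infty\ge ct^{-(1-\gamma)/(2-\gamma)}$ for all large $t$.

(b) Let $\nu\ge2$, $0<a<b$ and $\beta'>\frac4\pi\arctan\frac ab$. There is a smooth $V$ with bounded derivatives, satisfying (KS) with these $a,b$, such that

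- $\sup_{x,y}|\nabla_xL_t(x,y)|$ is not $O(t^{-(\nu+\beta')/2})$;
- for some bounded $\psi_0$, $\|u(t)-u_\Omega\|_\infty$ is not $O(t^{-\beta'/2})$.

Taking $\beta'=1$ disproves (1.1) for every $\nu\ge2$. For $\nu=1$, (1.1) is true by (6.3) below. I do not claim that (L) is necessary in Theorem 1, and I do not determine the best $\beta$ for $\nu\ge3$.

**Method and credit.** For unbounded $\psi_0$, an absolute bound on $\nabla(\varphi/\Omega)$, as used in [KS], is not enough. One needs a bound relative to $\varphi/\Omega$ itself. This comes from Lemma 3, a quantitative form of the binomial splitting of Kingman and Orey [KO]. Theorem 3(a) is a spatially uniform relative of the zero-two laws for Markov operators. The example in Theorem 4(b) is a smoothed version of the elliptic example of Piccinini and Spagnolo [PS].

## 2. Preliminaries

Let $\Gamma_t$ be the kernel of $e^{t\Delta/2}$. The Feynman–Kac formula gives
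$$e^{-t\|V\|_\infty}\Gamma_t(x-y)\le K_t(x,y)\le e^{t\|V\|_\infty}\Gamma_t(x-y).\tag{2.1}$$
In particular,
$$K_{\tau-s}\le CK_\tau\qquad(3\le\tau\le4,\ 1\le s\le2).\tag{2.2}$$
For $t\ge9$ we can write $t=n\tau$ with $n=\lfloor t/3\rfloor$ and $\tau\in[3,4]$.

Let $\Omega>0$ and $H\Omega=E\Omega$. By Harnack's inequality and interior estimates, $\nabla\log\Omega$ is bounded. Hence
$$P_tf=e^{tE}\Omega^{-1}e^{-tH}(\Omega f)$$
is the Markov semigroup of a diffusion $X_t$ with bounded drift and generator
$$\mathcal L=\tfrac12\Delta+\nabla\log\Omega\cdot\nabla=\tfrac12\Omega^{-2}\operatorname{div}(\Omega^2\nabla\,\cdot\,).$$
With $\eta=\psi_0+\log\Omega$, $f=e^{-\eta}$ and $h(x,t)=P_tf(x)$, we have
$$u-u_\Omega=-\nabla\log h .$$
Define
$$N(x,t)=\tfrac12\log\frac{P_t(f^2)(x)}{(P_tf(x))^2}\ge0 .$$

**Lemma 1.** If $\mathbb E_xe^{2\varepsilon|X_t-z|}\le e^B$, then
$$|\log h(x,t)+\eta(z)|\le\omega_\eta(\varepsilon)+B/2,\qquad N(x,t)\le2\omega_\eta(\varepsilon)+B .$$

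*Proof.* Use $|\eta(X_t)-\eta(z)|\le\omega_\eta(\varepsilon)+\varepsilon|X_t-z|$ and Jensen's inequality:
$$-\eta(z)-\omega_\eta(\varepsilon)-\tfrac B2\le\log P_tf(x)\le\tfrac12\log P_t(f^2)(x)\le-\eta(z)+\omega_\eta(\varepsilon)+\tfrac B2.\qquad\square$$

**Lemma 2.** Let $\Phi>0$ solve $\partial_t\Phi=-(H-E)\Phi$. Suppose that $\Phi(x,t-s)/\Phi(x,t)\to1$ as $t\to\infty$, uniformly in $s\in[1,2]$ and $x\in\mathbb R^\nu$. Let $t_n\to\infty$ and $x_n\in\mathbb R^\nu$. Then, along a subsequence, $V(x_n+\cdot)\to W$ locally uniformly and
$$\Phi(x_n+\cdot,t_n)/\Phi(x_n,t_n)\to w\quad\text{in }C^1_{\rm loc},$$
where $w>0$ and $(-\frac12\Delta+W)w=Ew$. If the hypothesis holds only locally uniformly in $x$, the conclusion holds for $x_n=0$.

*Proof.* Comparison with time $t+\frac32$ gives $\Phi(x,t+s)/\Phi(x,t)\to1$ for $|s|\le\frac12$. Put
$$\Phi_n(y,s)=\Phi(x_n+y,t_n+s)/\Phi(x_n,t_n).$$
Since $\Phi_n(0,\frac12)\to1$, the parabolic Harnack inequality bounds $\Phi_n$ on compact subsets of $\mathbb R^\nu\times(-\frac12,\frac12)$. By Schauder estimates, a subsequence converges in $C^{2,1}_{\rm loc}$. The limit is nonnegative, independent of $s$, and equal to $1$ at $y=0$. It therefore solves the elliptic equation, and it is positive by Harnack's inequality. $\square$

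## 3. A ratio inequality

**Lemma 3.** Let $T$ and $A$ be commuting nonnegative kernels with $T\ge\delta A$, where $0<\delta\le\frac12$. Let $f\ge0$ and $n\ge1$, suppose $0<T^nf(x)<\infty$, and put
$$r=\frac{T^{n-1}Af(x)}{T^nf(x)},\qquad T_\lambda=T+\delta(e^\lambda-1)A .$$
Then, for every real $\lambda$,
$$n\delta\lambda r\le\log\frac{T_\lambda^nf(x)}{T^nf(x)}.\tag{3.1}$$
If also $T1=A1=1$, then
$$|r-1|\le\frac1\delta\sqrt{\frac Nn},\qquad\text{where } N=\tfrac12\log\frac{T^n(f^2)(x)}{(T^nf(x))^2}.\tag{3.2}$$

*Proof.* The kernels $Q_j=\binom nj(\delta A)^j(T-\delta A)^{n-j}$ are nonnegative, and
$$\sum_jQ_j=T^n,\qquad\sum_jjQ_j=n\delta\,T^{n-1}A,\qquad\sum_je^{\lambda j}Q_j=T_\lambda^n .$$
So the probability weights $\pi_j=Q_jf(x)/T^nf(x)$ have mean $n\delta r$. Jensen's inequality gives (3.1).

In the Markov case, $Q_j1=b_j:=\binom nj\delta^j(1-\delta)^{n-j}$, and so $Q_jf\le(b_j\,Q_j(f^2))^{1/2}$. We apply Jensen, Cauchy–Schwarz and Hoeffding's bound $\sum_j b_je^{\mu(j-n\delta)}\le e^{n\mu^2/8}$:
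$$e^{n\delta\lambda(r-1)}\le\sum_j\pi_je^{\lambda(j-n\delta)}\le e^N\Big(\sum_jb_je^{2\lambda(j-n\delta)}\Big)^{1/2}\le e^{N+n\lambda^2/4}.$$
Optimizing over $\lambda$ of each sign gives (3.2). $\square$

**Corollary 4.** Let $u_\Omega$ be any equilibrium, and suppose $\eta\in\mathcal S$. Then $\Phi=\Omega h$ satisfies the uniform hypothesis of Lemma 2.

*Proof.* The drift is bounded, so for $0<\varepsilon\le1$ Lemma 1 applies with $z=x$ and $B=C(1+\varepsilon t)$. As $\varepsilon$ is arbitrary, $\sup_xN(x,t)=o(t)$. Write $t=n\tau$ and apply (3.2) with $T=P_\tau$ and $A=P_{\tau-s}$. By (2.2), $\delta$ can be chosen independently of $\tau$ and $s$. $\square$

## 4. Proof of Theorem 3

**(a), sufficiency.** Suppose $\eta$ is bounded and $|\nabla\log h(x_n,t_n)|\ge c>0$ with $t_n\to\infty$. Apply Corollary 4 and Lemma 2. Along a further subsequence, $\Omega(x_n+\cdot)/\Omega(x_n)\to\tilde\Omega$ in $C^2_{\rm loc}$. Thus
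$$h(x_n+\cdot,t_n)/h(x_n,t_n)\to v=w/\tilde\Omega\quad\text{in }C^1_{\rm loc},$$
and $\operatorname{div}(\tilde\Omega^2\nabla v)=0$. Since $\inf f\le h\le\sup f$, the function $v$ is bounded, and hence constant. This contradicts $|\nabla v(0)|\ge c$.

**(a), necessity.** Let $v$ be a nonconstant bounded solution for a limit $\tilde\Omega$ along $(x_n)$. We may assume that $1\le v\le2$, that $v(y_0)\ne v(y_1)$, and that $V(x_n+\cdot)\to W$. If $(x_n)$ has a bounded subsequence, a translate $f$ of $v$ satisfies $P_tf=f$, and the corresponding datum is not attracted.

Suppose instead that $|x_n|\to\infty$. Let $\tilde P_t$ be the semigroup associated with $\tilde\Omega$. By Feynman–Kac and dominated convergence, for fixed $t$ and $y$,
$$P_t[v(\cdot-x_n)](x_n+y)\to\tilde P_tv(y)=v(y).$$
Since the drift is bounded, there are radii $R_k$ such that
$$\mathbb P_{x_n+y_i}\big(X_k\notin B_{R_k}(x_n)\big)\le1/k\qquad\text{for all }n\text{ and }i=0,1.$$
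Choose $n_k$ so that the balls $B_{R_k+1}(x_{n_k})$ are disjoint, and so that the error in the limit above is at most $1/k$ for $t=k$ and $y=y_0,y_1$. Take a continuous $f$ with $1\le f\le2$ that equals $v(\cdot-x_{n_k})$ on each $B_{R_k}(x_{n_k})$. Then $P_kf(x_{n_k}+y_i)\to v(y_i)$ for $i=0,1$. So $\|\nabla\log P_kf\|_\infty$ does not tend to $0$.

**(b).** In this part put $f=\varphi(\cdot,1)$. By (1.2) and (2.1), $f(x)\le C_\varepsilon e^{\varepsilon|x|}$ for all $\varepsilon>0$. So $f$ lies in $L^2_\varepsilon:=L^2(e^{-2\varepsilon|x|}dx)$ for all $\varepsilon>0$.

Write $t=n\tau$, and take $T=e^{-\tau H}$, $A=e^{-(\tau-s)H}$, and $\delta\le\frac12$ from (2.2). Fix $|\lambda|\le1$ and put $q=1+\delta(e^\lambda-1)$. By the spectral theorem,
$$\|T_\lambda\|_{L^2\to L^2}\le\sup_{0\le\xi\le1}|\xi^\tau+(q-1)\xi^{\tau-s}|\le q .$$
The last step is clear for $q\ge1$. For $\frac12\le q<1$, the expression inside the modulus lies between $q-1\ge-q$ and $q\xi^\tau$.

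The kernel of $T_\lambda$ lies between $0$ and $eK_\tau$. For $\varepsilon\le1$, conjugation by $e^{\varepsilon|x|}$ therefore changes it by at most $C\varepsilon|x-y|e^{|x-y|-|x-y|^2/8}$. By Schur's test, $T_\lambda$ has norm at most $q+C\varepsilon$ on $L^2_\varepsilon$. It also maps $L^2_\varepsilon$ boundedly into $L^\infty(D)$, for any fixed ball $D$. Hence
$$T_\lambda^nf\le C_{\varepsilon,D}\,(q+C\varepsilon)^{n-1}\quad\text{on }D .$$

Since $\inf\operatorname{spec}H=0$, the lowest Dirichlet eigenvalue of $H$ on a large ball is at most $\varepsilon$. Comparison with its eigenfunction gives $T^nf\ge c_{\varepsilon,D}\,e^{-\varepsilon t}$ on $D$.

Insert both bounds in (3.1), let $t\to\infty$, and then let $\varepsilon\to0$. This gives
$$\limsup_{t\to\infty}\ \sup_{x\in D,\ 1\le s\le2}\ \lambda\,\frac{\varphi(x,t+1-s)}{\varphi(x,t+1)}\le\frac{\log q}\delta\le e^\lambda-1 .$$
Letting $\lambda\to0$ from each side shows that the ratio tends to $1$, uniformly in $x\in D$ and $s\in[1,2]$. The local form of Lemma 2 completes the proof. $\square$

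## 5. Proof of Theorem 1

Let $G_\lambda(x,y)=\int_0^\infty e^{-\lambda t}K_t(x,y)\,dt$.

**Lemma 5.** Under (L), $\log\Omega\in\mathcal S$. Moreover, for each $\varepsilon>0$ there are $\lambda,c>0$ with $G_\lambda(x,y)\ge ce^{-2\varepsilon|x-y|}$ for all $x,y$.

*Proof.* Fix $\varepsilon>0$. We claim that there is $R\ge1$ such that, for all $z$,
$$w>0,\quad(H+R^{-1})w=0\text{ in }B_R(z)\quad\Longrightarrow\quad|\nabla\log(w/\Omega)(z)|\le\varepsilon.\tag{5.1}$$
Otherwise take counterexamples $w_n,z_n$ with $R_n\to\infty$. By Harnack and Schauder estimates, $w_n(z_n+\cdot)/w_n(z_n)$ and $\Omega(z_n+\cdot)/\Omega(z_n)$ converge in $C^1_{\rm loc}$ along a subsequence. The limits are positive solutions for the same $W$ in the hull. They equal $1$ at the origin and have different gradients there, contrary to (L).

Put $\lambda=1/R$. By (2.1), $G_\lambda(x,y)\ge c$ for $|x-y|\le R$. Since $H\ge0$, we have $K_t\le\|e^{-H/2}\|^2_{L^2\to L^\infty}$ for $t\ge1$. Together with (2.1) for $t\le1$, this gives $G_\lambda(x,y)\le C$ for $|x-y|\ge R$.

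Now let $|x-y|\ge R$. Apply (5.1) to $w=G_\lambda(\cdot,y)$, and integrate along the radial segment from $\partial B_R(y)$ to $x$. We get
$$C\ge G_\lambda(x,y)\ge c\,e^{-\varepsilon|x-y|}\,\Omega(x)/\Omega(y).$$
Exchanging $x$ and $y$ gives $|\log\Omega(x)-\log\Omega(y)|\le\varepsilon|x-y|+C_\varepsilon$. This also holds for $|x-y|\le R$, because $\log\Omega$ is Lipschitz. Substituting it back gives the lower bound on $G_\lambda$. $\square$

**Lemma 6.** Suppose an equilibrium $u_\Omega$ uniformly attracts every datum with $\psi_0+\log\Omega\in\mathcal S$. Then an arbitrary datum is attracted uniformly if and only if $\log(m_R/\Omega)\in\mathcal S$ for some $R$.

*Proof.* Write $F\asymp G$ if $F/G$ is bounded above and below by positive constants. By (2.1), with constants depending on $t$ and $R$,
$$m_R(x)\le C\varphi(x,t),\qquad K_t(x,y)\le C\int_{B_R(y)}e^{-|x-z|^2/(4t)}dz.\tag{5.2}$$
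The second bound gives $\varphi(x,t)\le C\int e^{-|x-z|^2/(4t)}m_R(z)\,dz$. Hence
$$m_R(z)\le Cm_R(x)e^{C|x-z|}\ \text{ for all }x,z\quad\Longrightarrow\quad\varphi(\cdot,t)\asymp m_R\ \text{ for each }t>0.\tag{5.3}$$

If $\log(m_R/\Omega)\in\mathcal S$, then (5.3) gives $\log(\varphi(\cdot,1)/\Omega)\in\mathcal S$. Restarting at time $1$ proves convergence.

Conversely, assume uniform convergence. Then $\log\varphi(\cdot,t_0)$ is Lipschitz for some $t_0$, so $m_1(z)\le C\varphi(x,t_0)e^{C|x-z|}$. By (5.2) with radius $1$,
$$\int_{|y-x|>R}K_{t_0}(x,y)\varphi_0(y)\,dy\le C\varphi(x,t_0)\int_{|z|>R-1}e^{-|z|^2/(4t_0)+C|z|}dz\le\tfrac12\varphi(x,t_0)$$
for large $R$. Thus $\varphi(\cdot,t_0)\asymp m_R$, and (5.3) gives $\varphi(\cdot,t)\asymp m_R$ for every $t>0$. Given $\varepsilon>0$, the function $\log(\varphi(\cdot,t)/\Omega)$ is $\varepsilon$-Lipschitz for large $t$. Therefore $\log(m_R/\Omega)\in\mathcal S$. $\square$

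**Proof of Theorem 1(a).** Let $\psi_0+\log\Omega\in\mathcal S$, and take any $x_n$ and $t_n\to\infty$. By Corollary 4 and Lemma 2, the normalized translates of $\varphi(\cdot,t_n)$ and of $\Omega$ converge in $C^1_{\rm loc}$, along a subsequence, to positive solutions for the same $W$. By (L) the limits coincide. So $u(x_n,t_n)-u_\Omega(x_n)\to0$ along that subsequence, which proves uniform convergence.

Lemmas 5 and 6 now give the stated equivalence. The last assertions follow because $\log m_R=-\psi_0+O(1)$ when $\psi_0$ is Lipschitz or lies in $\mathcal S$. $\square$

**Proof of Theorem 1(b).** Sufficiency follows from Theorem 3(b).

Conversely, suppose $\nabla\log h\to0$ locally uniformly. Fix a nonzero $\zeta\in C_c^\infty(B_1)$ with $\zeta\ge0$, and set $I(t)=\int\zeta\Omega^2h$. We have $\sup_{B_1}h/\inf_{B_1}h\to1$, and so
$$I'(t)=-\tfrac12\int\Omega^2h\,\nabla\zeta\cdot\nabla\log h=o(I(t)).$$
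Hence $\varphi(0,t)=e^{o(t)}$. For every $\lambda>0$ it follows that
$$\int G_\lambda(0,y)\varphi_0(y)\,dy=\int_0^\infty e^{-\lambda t}\varphi(0,t)\,dt<\infty .$$
Lemma 5 now gives (1.2). $\square$

## 6. Proof of Theorem 2

### Case (a)

Under (KS), the measure $\Omega^2dx$ is doubling and satisfies the scale-invariant Poincaré inequality. The standard Gaussian bounds [SC], and the resulting bound on the time derivative ([Dav]; see also [KS, §3]), state that for all $s>0$
$$cs^{-\nu/2}e^{-C|x-y|^2/s}\le L_s(x,y),\qquad L_s+s|\partial_sL_s|\le Cs^{-\nu/2}e^{-c|x-y|^2/s}.\tag{6.1}$$
Here $P_sf(x)=\int L_s(x,y)f(y)\Omega(y)^2dy$.

**Step 1: an elliptic estimate.** If $R\ge1$ and $\mathcal Lv=0$ in $B_R(x)$, then
$$|\nabla v(x)|\le C\operatorname*{osc}_{B_{1/2}(x)}v\le CR^{-\beta}\sup_{B_R(x)}|v|.\tag{6.2}$$
The first inequality holds because the drift is bounded. The second is the rescaled interior Hölder estimate for $\operatorname{div}(\sigma\nabla v)=0$, where $\sigma$ is scalar and $a^2\le\sigma\le b^2$. That estimate holds

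- with some $\beta(\nu,a/b)\in(0,1]$, by De Giorgi's theorem;
- with $\beta=\frac4\pi\arctan\frac ab$ if $\nu=2$, by [PS];
- with $\beta=1$ if $\nu=1$, because $\sigma v'$ is constant.

**Step 2: a kernel estimate.** We pass through the Poisson equation, as [CJKS] do for $\beta=1$. Let $\mathcal Lv=F$ on $\overline{B_R(x)}$. Put $r_k=2^{-k}R$ for $0\le k\le m$, where $r_m\in[1,2)$. Let $v_k$ solve $\mathcal Lv_k=0$ in $B_{r_k}(x)$ with boundary values $v$. The rescaled maximum principle [GT, Thm. 8.16] gives $|v-v_k|\le Cr_k^2\|F\|_\infty$ on $B_{r_k}(x)$.

Apply (6.2) to $v_0$ and to each $v_k-v_{k-1}$, and apply the unit-scale gradient estimate to $v-v_m$. Since $\sum_kr_k^{2-\beta}\le CR^{2-\beta}$, summing gives
$$|\nabla v(x)|\le CR^{-\beta}\Big(\sup_{B_R(x)}|v|+R^2\sup_{B_R(x)}|F|\Big).$$
Taking $v=L_s(\cdot,y)$ and $R=\sqrt s$, and using (6.1), we obtain
$$|\nabla_xL_s(x,y)|\le Cs^{-(\nu+\beta)/2}e^{-c|x-y|^2/s}\qquad(s\ge1).\tag{6.3}$$
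By the lower bound in (6.1), there are then $M\ge1$ and $\delta\in(0,\frac12]$ such that
$$\delta L_s\le L_{Ms},\qquad|\nabla_xL_s|\le Cs^{-\beta/2}L_{Ms}\qquad(s\ge1).\tag{6.4}$$

**Step 3: the relative estimate.** By (6.1),
$$\mathbb E_xe^{2\varepsilon|X_t-x-\mathbf vt|}\le e^{C(1+\varepsilon^2t)}\qquad(0\le\varepsilon\le1),\tag{6.5}$$
with $\mathbf v=0$. Write $\rho=\rho_\eta(t)$, and note that $t\rho^2\ge1$. Lemma 1 and (6.5), optimized over $\varepsilon$, give
$$N(x,t')\le C_1t\rho^2\qquad(t\le t'\le Mt).$$
Choose
$$n=\lceil4\delta^{-2}C_1t\rho^2\rceil,\qquad s=\frac t{(n-1)M+1},\qquad t'=nMs=t+(M-1)s .$$
Then $t'\in[t,Mt]$ and $s\ge c\rho^{-2}$. In particular $s\ge1$ if $\rho_0$ is small.

Apply (3.2) with $T=P_{Ms}$ and $A=P_s$, so that $T^{n-1}A=P_t$ and $T^n=P_{t'}$. It gives $|P_tf/P_{t'}f-1|\le\frac12$, so $P_{t'}f\le2P_tf$. By (6.4),
$$|\nabla P_tf|=|\nabla P_sP_{t-s}f|\le Cs^{-\beta/2}P_{t'}f\le C\rho^\beta P_tf .$$
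This proves case (a).

### Case (b)

We take the period lattice to be $\mathbb Z^\nu$. For another lattice, use a basis and its fundamental cell in the same way. Write $|k|_1=\sum_i|k_i|$.

**Step 1: concentration.** Let $\mathbf v$ be the mean of the periodic drift $\nabla\log\Omega_p$ under the invariant probability measure of the diffusion on the torus. By the Fredholm alternative there is a periodic vector field $\chi\in C^2$ with $\mathcal L\chi=\mathbf v-\nabla\log\Omega_p$. Then $X_t+\chi(X_t)-\mathbf vt$ is a continuous martingale with quadratic variation at most $Ct$. So (6.5) holds with this $\mathbf v$. Lemma 1 with $z=x+\mathbf vt$ gives $N(x,t)\le Ct\rho^2$, where $\rho=\rho_\eta(t)$.

**Step 2: approximate periodicity.** Since $\rho\ge t^{-1/2}$, we may assume $t\ge9$. Write $t=n\tau$. For $k\in\{0,e_1,\dots,e_\nu\}$, take $T=P_\tau$ and $Af(x)=(P_{\tau-1}f)(x+k)$. These kernels commute because the drift is periodic, and $T\ge\delta A$ by (2.1). By (3.2),
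$$\Big|\frac{h(x+k,t-1)}{h(x,t)}-1\Big|\le C\rho\qquad\text{for all }x.$$
Put $g=h(\cdot,t-1)$. If $\rho_0$ is small, it follows that for some $\theta\le\min(C\rho,1)$,
$$e^{-\theta}\le\frac{P_1g}g\le e^\theta,\qquad e^{-\theta|k|_1}\le\frac{g(\cdot+k)}g\le e^{\theta|k|_1}\quad(k\in\mathbb Z^\nu).\tag{6.6}$$

**Step 3: the gradient.** Fix $x$ and let $Q=x+[0,1]^\nu$. Multiply $h$ by a constant so that $\min_Qg=g(z)=1$, with $z\in Q$. Let $p_1$ be the density of $P_1$. By (2.1) and interior estimates,
$$p_1(x',y)+|\nabla_{x'}p_1(x',y)|\le Ce^{-c|x'-y|^2},$$
and $p_1\ge c$ on $Q\times Q$. By (6.6),
$$e^\theta\ge P_1g(z)\ge\int_Qp_1(z,y)(g(y)-1)\,dy+\sum_ke^{-\theta|k|_1}\int_{Q+k}p_1(z,y)\,dy\ge c\int_Q(g-1)+1-C\theta .$$
So $\int_Q(g-1)\le C\theta$. Using (6.6) again,
$$\int_{Q+k}|g-1|\le C\theta(1+|k|_1)e^{|k|_1}.$$
Summing over $k$ against the Gaussian bound gives
$$|\nabla h(x,t)|=\Big|\int\nabla_xp_1(x,y)(g(y)-1)\,dy\Big|\le C\theta .$$
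Since $h(x,t)\ge e^{-\theta}$, the rate follows. The description of the basin follows from Lemma 6. $\square$

## 7. Proof of Theorem 4

**(a).** For $0<\gamma<1$, take $\eta=(1+|x|^2)^{\gamma/2}$, which satisfies $|\eta(x)-\eta(y)|\le|x-y|^\gamma$. Put $\ell=t^{1/(2-\gamma)}$ and $\varepsilon=\ell^{\gamma-1}$. Then $\omega_\eta(\varepsilon)\le\ell^\gamma=\varepsilon^2t$. By Lemma 1 and (6.5), for $t\ge1$,
$$|\log h(z-\mathbf vt,t)+\eta(z)|\le C\ell^\gamma\quad\text{for all }z.$$
Compare $z=0$ with $z=K\ell e_1$, where $K$ is a large constant. The two values of $\log h$ differ by at least $\ell^\gamma$. Hence $\|\nabla\log h(\cdot,t)\|_\infty\ge\ell^{\gamma-1}/K$, as required.

For $\gamma=0$, take $\eta=\tanh x_1$ and use (6.5) with $\varepsilon=t^{-1/2}$. For large fixed $K$ and all large $t$, the values $h(\pm K\sqrt t\,e_1-\mathbf vt,t)$ are close to $e^{\mp1}$. Hence $\|\nabla\log h(\cdot,t)\|_\infty\ge ct^{-1/2}$.

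**(b), the force.** Work first in $\mathbb R^2$, in polar coordinates $(r,\theta)$. Put $\beta_*=\frac4\pi\arctan\frac ab$. Following [PS], let $\sigma_0(\theta)=b^2$ for $|\theta|<\pi/4$ modulo $\pi$, and $\sigma_0=a^2$ otherwise. Define $\Theta_0$ by $\Theta_0(\theta+\pi)=-\Theta_0(\theta)$ and
$$\Theta_0(\theta)=\begin{cases}\cos\beta_*\theta,&|\theta|\le\frac\pi4,\\[2pt]-\frac ba\sin\big(\beta_*(\theta-\frac\pi2)\big),&\frac\pi4\le\theta\le\frac{3\pi}4.\end{cases}$$
Since $\tan(\beta_*\pi/4)=a/b$, both $\Theta_0$ and $\sigma_0\Theta_0'$ are continuous. Thus $(\sigma_0\Theta_0')'=-\beta_*^2\sigma_0\Theta_0$.

Let $\sigma$ be a mollification of $\sigma_0$. It is $\pi$-periodic, so $\int\sigma\Theta_0=0$. If the mollification is fine enough, $\int\sigma\Theta_0'^2<\beta'^2\int\sigma\Theta_0^2$. The variational principle then gives $0<\kappa<\beta'$ and a smooth $\Theta\not\equiv0$ on the circle with
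$$(\sigma\Theta')'=-\kappa^2\sigma\Theta,\qquad\int\sigma\Theta=0 .$$
Choose a smooth $\Omega$ with $a\le\Omega\le b$ and $\Omega^2=\sigma(\theta)$ for $r\ge1$. Then $V=\Delta\Omega/(2\Omega)$ is smooth with bounded derivatives. Moreover $\inf\operatorname{spec}H=0$, and (KS) holds.

**(b), a slowly growing solution.** Let $v_0$ be smooth and equal to $r^\kappa\Theta(\theta)$ for $r\ge1$. Then $F=\operatorname{div}(\Omega^2\nabla v_0)$ has compact support, and $\int F=0$ because $\int\sigma\Theta=0$. By the Poincaré inequality and Lax–Milgram, there is $w$ with $\nabla w\in L^2(\mathbb R^2)$ and $\operatorname{div}(\Omega^2\nabla w)=F$.

The function $v=v_0-w$ solves $\mathcal Lv=0$. It is nonconstant because $\nabla v_0\notin L^2$. Local boundedness and the Poincaré inequality in the plane give
$$\operatorname*{osc}_{B_R}v\le C\|\nabla v\|_{L^2(B_{2R})}\le CR^\kappa\qquad(R\ge1).$$
For $\nu>2$, extend $\Omega$, $V$ and $v$ as functions of $(x_1,x_2)$ alone.

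**(b), conclusion.** Fix $x_0$ with $\nabla v(x_0)\ne0$. By Itô's formula $P_tv=v$, so
$$\nabla v(x_0)=\int\nabla_xL_t(x_0,y)\,v(y)\,\Omega(y)^2dy .$$
Let $R_t=\sqrt t\log t$. By (6.3), the contribution of $|y-x_0|>R_t$ tends to $0$. Hence, for large $t$,
$$\int_{B_{R_t}(x_0)}|\nabla_xL_t(x_0,y)|\,dy\ge cR_t^{-\kappa}.\tag{7.1}$$
This gives $\sup_y|\nabla_xL_t(x_0,y)|\ge cR_t^{-\nu-\kappa}$. Since $\kappa<\beta'$, the first assertion follows.

By (7.1), the linear maps $f\mapsto t^{\beta'/2}\nabla P_tf(x_0)$ on $C_b(\mathbb R^\nu)$ have unbounded norms as $t\to\infty$ through the integers. By the Banach–Steinhaus theorem, they are unbounded at some $f$. After scaling and adding a constant, we may assume $1\le f\le2$. The datum $\psi_0=-\log(\Omega f)$ is then bounded, and
$$|u(x_0,t)-u_\Omega(x_0)|\ge\tfrac12|\nabla P_tf(x_0)|.$$
This proves the second assertion. $\square$
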